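# A short proof that Symmetric Directed Multiway Cut is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetric Directed Multiway Cut asks for at most $k$ vertices of a digraph whose deletion leaves at most one terminal in each strong component. Eiben, Rambaud and Wahlström solved it in time $2^{O(k^3)}n^{O(1)}$ using shadow removal. We give a short proof that uses only iterative compression and minimum cuts, and that yields time $2^{O(k^2)}n^{O(1)}$. An optional refinement gives $2^{O(k\log k)}n^{O(1)}$, also for Directed Subset Feedback Vertex Set.

## 1. Introduction

Let $D$ be a digraph on $n$ vertices, and let $T\subseteq V(D)$ be a set of *terminals*, each with a colour. A closed walk is *bad* if it contains two terminals of different colours. A *solution* is a set of vertices, possibly including terminals, that meets every bad walk. We write $\mathrm{opt}(D)$ for the minimum size of a solution. When all terminals have different colours, finding a solution of size at most $k$ is exactly **Symmetric Directed Multiway (Vertex) Cut**.

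### Previous results

The main theorem of Eiben, Rambaud and Wahlström [1, Section 5] solves this problem in time $2^{O(k^3)}n^{O(1)}$. Theirs is the only proof I know. It generalises terminals to bicliques of arcs, applies iterative compression, and guesses an ordered partition of the old solution. It then repeatedly uses:

- the shadow-covering theorem of Chitnis, Cygan, Hajiaghayi and Marx [2], which rests on derandomised sampling of important separators;
- a construction that bypasses the shadow;
- colour coding with splitters;
- important separators, first in an auxiliary digraph and then in the instance itself.

The closely related Directed Subset Feedback Vertex Set problem was solved in time $2^{O(k^3)}n^{O(1)}$ in [2]. Chu et al. [3] improved this in 2026 to $k^{O(k^2)}n^{O(1)}$ by a better shadow-removal step. Kim et al. [4] gave another algorithm for it, which allows weights and uses flow augmentation. Ordinary Directed Feedback Vertex Set is solvable in time $4^kk!\,n^{O(1)}$ [5].

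In Symmetric Directed Multicut, arbitrary prescribed pairs must be put in different strong components. That problem is W[1]-hard [6], but has a 2-approximation in time $2^{O(k\log k)}n^{O(1)}$ [1].

### What is new

The main contribution is the proof of the following theorem, which contains the main theorem of [1].

**Theorem 1.** *A deterministic algorithm finds a solution of size at most $k$, or reports that none exists, in time $2^{O(k^2)}n^{O(1)}$.*

**Section 2 is the entire proof.** Its only imported result is the polynomial-time computation of minimum vertex cuts. It needs no shadow covering, bypassing, splitters or ordered partition, and it does not quote the bound on the number of important separators.

The idea is that a part of an unknown optimum can be pushed towards *any* known solution. Besides the small solution $Y$ supplied by iterative compression, we know some large ones: $T$, and $T$ minus any one colour. We try to push towards two of these. If both attempts fail, they reveal a terminal from which we can push towards $Y$.

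Sections 3 and 4 are extras and are not needed for Theorem 1. Section 3 reuses the same lemmas to prove:

**Theorem 2.** *The running time in Theorem 1 can be improved to $2^{O(k\log k)}n^{O(1)}$.*

Section 4 transfers this bound to the arc-terminal problem of [1] and to Directed Subset Feedback Vertex Set, improving on [3]. It also recovers the 2-approximation of [1].

### Borrowed ideas

Iterative compression is due to Reed, Smith and Vetta [7]. Lemma 3 is a pushing argument in the style of Marx [8]. Lemma 4 adapts the minimum-cut branching of Chen, Liu and Lu [9]. Its ability to find a reachable terminal is related to [2, Theorem 5.4] and to the anti-isolation lemma (see [10]). Working from a topologically last vertex of $Y$ goes back to [5] and is also used in [1, 2, 11]. The extremal choice of solution in Section 3 is modelled on the one in shadow-removal proofs [12, 2].

## 2. Proof of Theorem 1

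For $A\subseteq V(D)$, let $N(A)$ be the set of vertices outside $A$ that have an in-neighbour in $A$. The function $|N(A)|=|A\cup N(A)|-|A|$ is a coverage function minus a modular function, so it is submodular:
$$|N(A\cup A')|+|N(A\cap A')|\le |N(A)|+|N(A')|. \tag{1}$$

For $X\subseteq V(D)$ and $v\notin X$, let $R_X(v)$ be the set of vertices reachable from $v$ in $D-X$, including $v$. Note that $N(R_X(v))\subseteq X$.

A set $A$ is a ***$Z$-free cover*** of a set $R$ if
$$R\subseteq A,\qquad A\cap Z=\emptyset,\qquad |N(A)|\le |N(R)|.$$

### 2.1 Covers give parts of optimal solutions

**Lemma 3.** *Let $X$ be a minimum solution, let $Z$ be any solution, and let $A$ be a $Z$-free cover of $R=R_X(v)$. Then $X'=(X\setminus N(R))\cup N(A)$ is a minimum solution. Moreover, $X\setminus X'\subseteq A$ and $|N(A)|=|N(R)|$.*

*Proof.* Since $R\subseteq A$, we have $X\setminus X'\subseteq N(R)\setminus N(A)\subseteq A$. Suppose a bad walk avoids $X'$. It meets $X$, so it meets $A$. It is closed and avoids $N(A)$, so it lies inside $A$. Hence it misses $Z$, a contradiction.

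Thus $X'$ is a solution, and $|X|\le |X'|\le |X|-|N(R)|+|N(A)|\le |X|$. ∎

### 2.2 Finding a cover or a reachable vertex

The next lemma holds for any digraph and any sets $X$ and $Z$.

**Lemma 4.** *There is a polynomial-time procedure $\mathrm{Find}(v,Z)$ with the following property. Let $R=R_X(v)$ for an unknown set $X$. The procedure asks at most $3|N(R)|+1$ questions of the form "is $u\in R$?". Given correct answers, it returns either a vertex of $R\cap Z$ or a $Z$-free cover of $R$.*

*Proof.* For disjoint vertex sets $A$ and $B$, put
$$\lambda(A,B)=\min\{|N(Q)| : A\subseteq Q\subseteq V(D)\setminus B\},$$
and call the minimisers $Q$ *tight*. By (1), tight sets are closed under union and intersection.

If $v\in Z$, return $v$. Otherwise set $A=\{v\}$ and $B=\emptyset$, and repeat the following two steps.

1. Choose a vertex $u$.
   - *Case I: the smallest tight set meets $Z$.* Choose $u$ in the intersection.
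   - *Case II: it does not.* Replace $A$ by the largest tight set disjoint from $Z$. If now $N(A)\subseteq B$, return $A$. Otherwise choose $u\in N(A)\setminus B$.
2. Ask whether $u\in R$. If not, add $u$ to $B$. If so, return $u$ when $u\in Z$, and add $u$ to $A$ when $u\notin Z$.

*Correctness.* Let $p=|N(R)|$. We claim that throughout,
$$A\cap(B\cup Z)=\emptyset,\qquad R\cap B=\emptyset,\qquad |N(A\cup R)|\le p. \tag{2}$$
This holds initially. Step 2 preserves it, because $u\notin A\cup B$ and the set $A\cup R$ does not change.

Suppose Case II replaces $A$ by $Q$. The set $Q\cap(A\cup R)$ contains $A$ and avoids $B$, so $|N(Q\cap(A\cup R))|\ge |N(Q)|$. Applying (1) to $Q$ and $A\cup R$ gives $|N(Q\cup R)|\le |N(A\cup R)|\le p$. This proves (2).

If $A$ is returned, then $N(A)\subseteq B$ is disjoint from $R$. Every vertex of $R$ is reachable from $v\in A$ by a path inside $R$, so $R\subseteq A$. By (2), $A$ is a $Z$-free cover of $R$.

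*Number of questions.* The sets $A$ and $B$ only grow, so $\lambda=\lambda(A,B)$ never decreases. By (2), $\lambda\le p$. A question that does not make us return a vertex is of one of three types, and each type occurs at most $p$ times.

- **(a)** *Case I, answer no.* Every tight set contained $u$, so adding $u$ to $B$ increases $\lambda$.
- **(b)** *Case II, answer no.* The vertex $u$ joins $N(A)\cap B$ and stays there. By (2), this set lies in $N(A\cup R)$ and has size at most $p$.
- **(c)** *Case II, answer yes, $u\notin Z$.* When the question is asked, $\lambda=|N(A)|\ge1$. The next occurrence of Case II produces a proper superset of $A$ that avoids $B\cup Z$. By the maximality of $A$, the value of $\lambda$ is then larger.

*Running time.* The number $\lambda(A,B)$ is the minimum size of a vertex set that avoids $A$ and meets all paths from $A$ to $B$. So it is given by a minimum-cut computation. The smallest tight set consists of $A$ and the vertices $w\notin A$ with $\lambda(A,B\cup\{w\})>\lambda(A,B)$. The set needed in Case II consists of the vertices $w\notin B\cup Z$ with $\lambda(A\cup\{w\},B\cup Z)=\lambda(A,B)$. ∎

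### 2.3 The algorithm

We describe procedures that *guess* bits, including the answers to the questions of Find. At the end we try all possible guesses.

**Lemma 5.** *Suppose $1\le \mathrm{opt}(D)\le k$, and a solution $Y$ with $|Y|\le k+1$ is given. A polynomial-time procedure guesses $O(k)$ bits and, for the right guesses, outputs a nonempty subset $S$ of a minimum solution.*

*Proof.* Delete all vertices that lie on no bad walk, that is, all strong components with fewer than two colours. This changes neither the bad walks nor the minimum solutions. Fix a minimum solution $X$. If $X$ meets $Y$, guess a vertex of $X\cap Y$ and output it.

Otherwise, take a topological order of the strong components of $D-X$, and let $K$ be the last one that meets $Y$. Guess $y\in K\cap Y$. By the choice of $K$,
$$\text{no vertex of } R_X(y)\setminus K \text{ reaches } Y \text{ in } D-X. \tag{3}$$
Make the following calls, stopping as soon as one returns a cover $A$.

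1. Call $\mathrm{Find}(y,T)$.
2. If it returns a terminal $t_1$, call $\mathrm{Find}(y,T')$, where $T'$ is the set of terminals whose colour differs from that of $t_1$.
3. If this returns a terminal $t_2$, then $t_1$ and $t_2$ have different colours, so they are not both in $K$. Guess $t\in\{t_1,t_2\}\setminus K$ and call $\mathrm{Find}(t,Y)$. By (3), this call returns a cover.

Output $S=N(A)$. Each call asks at most $3k+1$ questions.

Let $\mathrm{Find}(v,Z)$ be the call that returned $A$. Each of $T$, $T'$ and $Y$ is a solution, so $S$ lies in a minimum solution by Lemma 3. The vertex $v\in A$ lies on a bad walk, which meets $Z$ and therefore leaves $A$. Hence $S\ne\emptyset$. ∎

*Proof of Theorem 1.* First suppose that a solution $Y$ with $|Y|\le k+1$ is given. While a bad walk remains, apply Lemma 5 and delete $S$ from $D$, $T$ and $Y$. If $\mathrm{opt}(D)\le k$ and the guesses are right, each round lowers the optimum by $|S|\ge1$. So the sets $S$ together form a minimum solution, found in at most $k$ rounds with $O(k^2)$ guessed bits.

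Try all bit strings of this length. Abort any run that exceeds its bit or time bound, and check each output. This finds a solution of size at most $k$, if one exists, in time $2^{O(k^2)}n^{O(1)}$.

To supply $Y$, list the vertices as $v_1,\dots,v_n$ and solve $D_i=D[\{v_1,\dots,v_i\}]$ for $i=1,\dots,n$ in turn. For $D_i$, take $Y$ to be $v_i$ together with the solution found for $D_{i-1}$ (the empty set when $i=1$). If some $D_i$ has no solution of size at most $k$, then neither does $D$. ∎

## 3. A faster version

To prove Theorem 2, we make the number of bits guessed in a round proportional to the progress in that round. We do this by resuming Find instead of restarting it.

**Resuming Find.** After Find returns a vertex $u$, the caller may remove $u$, and any other vertices, from $Z$. Find then adds $u$ to $A$ and continues. If it had returned $v$ at the outset, it continues with $A=\{v\}$ and $B=\emptyset$.

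Invariant (2) and the bounds for types (a) and (b) are unaffected. The value $\lambda$ still never decreases, and it increases between two consecutive questions of type (c) unless a vertex was returned between them. So a run that returns $q$ vertices has at most $p+q$ questions of type (c), and at most $3p+2q$ questions in all.

**Lemma 6.** *In Lemma 5, $O(|S|+\log(k+1))$ guessed bits suffice for the right guesses.*

*Proof.* Again delete the vertices on no bad walk. Choose the minimum solution $X$ so that as few vertices as possible reach $Y$ in $D-X$. This choice has the following consequence.

> $(\ast)$ If $X'$ is a minimum solution and no vertex of $X\setminus X'$ reaches $Y$ in $D-X'$, then $X'=X$.

Indeed, every path to $Y$ in $D-X'$ then avoids $X$. So every vertex that reaches $Y$ in $D-X'$ also does so in $D-X$. Suppose $x\in X'\setminus X$. By minimality, some bad walk meets $X'$ only in $x$. It also meets $Y$, so it contains a path from $x$ to $Y$. The part of this path after $x$ lies in $D-X'$ and hence avoids $X$. Thus $x$ too reaches $Y$ in $D-X$, while it is absent from $D-X'$. This contradicts the choice of $X$ and proves $(\ast)$.

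If $X$ meets $Y$, output a guessed vertex of $X\cap Y$. Otherwise choose $K$ and $y$ as in Lemma 5, and put $R=R_X(y)$. The vertex $y$ lies on a bad walk, which meets $X$, so $N(R)\ne\emptyset$.

We maintain sets $P\subseteq X$ and $Z\subseteq T\setminus P$ such that every vertex of $Z$ reaches $Y$ in $D-P$. Initially $P=\emptyset$ and $Z=T$. Note that $X\setminus P$ is a minimum solution of $D-P$. Calls made in $D-P$ refer to this solution.

Run $\mathrm{Find}(y,Z)$ in the fixed digraph $D$. Whenever it returns a terminal $t$, guess whether $t\in K$, act as follows, and resume.

- **If $t\in K$,** remove from $Z$ all terminals with the colour of $t$. This happens at most once, since $K$ contains at most one colour.

- **If $t\notin K$,** make a separate call $\mathrm{Find}(t,Y)$ in $D-P$. By (3), it returns a cover $A$. Put $C=N_{D-P}(A)$. This set is nonempty, because $t$ reaches $Y$ in $D-P$.

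  Apply Lemma 3 in $D-P$. It shows that the call asked at most $3|C|+1$ questions. It also gives a minimum solution $X'$ of $D$ with $P\cup C\subseteq X'$ and $X\setminus X'\subseteq A$. No vertex of $A$ reaches $Y$ in $D-X'$, so $C\subseteq X$ by $(\ast)$.

  Add $C$ to $P$. Then keep in $Z$ only the vertices of $D-P$ that still reach $Y$ in $D-P$. This removes $t$.

The main run eventually returns a cover, and then $R\cap Z=\emptyset$. At this point $Z$ is a solution of $D-P$. To see this, take a bad walk in $D-P$. It meets $Y$, so all its vertices reach $Y$ in $D-P$. Hence all its terminals remain in $Z$, except possibly those of one colour.

Finally, call $\mathrm{Find}(y,Z)$ afresh in $D-P$. It must return a cover $A$ of $R$. Output $S=P\cup N_{D-P}(A)$. By Lemma 3 in $D-P$, the set $S$ lies in a minimum solution of $D$, and
$$|S|=|P|+|N(R)\setminus P|\ge |N(R)|\ge1.$$

It remains to count bits. The main run returned $q\le|P|+1$ terminals. It therefore used at most $3|N(R)|+3q=O(|S|)$ bits, including the guesses of whether $t\in K$. The calls $\mathrm{Find}(t,Y)$ used at most $4|P|$ bits in total. The last call used at most $3|S|+1$. Guessing $y$ took $O(\log(k+1))$ bits. ∎

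*Proof of Theorem 2.* Use Lemma 6 in place of Lemma 5. There are at most $k$ rounds, and the sizes $|S|$ sum to at most $k$. So $O(k\log k)$ bits suffice in total. ∎

## 4. Consequences

The proof in [1] passes through **Arc Terminal Symmetric Multiway Cut**. The input includes arc sets $E_1,\dots,E_\ell$ of $D$, each of the form $E_i=U_i\times W_i$, with repetitions allowed. The task is to delete at most $k$ vertices so that no closed walk uses arcs of both $E_i$ and $E_j$ with $i\ne j$.

In **Directed Subset Feedback Vertex Set**, the task is to delete at most $k$ vertices so that no cycle passes through a marked arc or vertex.

**Corollary 7.** *Both problems can be solved deterministically in time $2^{O(k\log k)}$ times a polynomial in the input size.*

*Proof.* For each $i$, add $k+1$ new terminals of colour $i$, each with in-neighbourhood $U_i$ and out-neighbourhood $W_i$. Call the resulting digraph $D'$.

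Omitting the new vertices from a bad walk of $D'$ gives a forbidden closed walk of $D$. So every solution of the arc problem is a solution of $D'$.

Conversely, let $X$ be a solution of $D'$ with $|X|\le k$. A terminal of each colour survives in $D'-X$. Suppose a closed walk of $D-X$ uses $e\in E_i$ and $f\in E_j$ with $i\ne j$. Traverse it twice. Reroute $e$ through a surviving terminal of colour $i$ the first time, and $f$ through one of colour $j$ the second time. This gives a bad walk in $D'-X$, a contradiction. So $X\cap V(D)$ solves the arc problem, and Theorem 2 applies.

For the feedback problem, list twice the set $\{e\}$ for each marked arc $e$, and list twice the set of arcs leaving each marked vertex. ∎

Given a list of vertex pairs, a *symmetric multicut* is a vertex set that meets every closed walk containing both vertices of a pair. The two-stage scheme of [1, Section 4] can be carried out with the tools above.

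**Corollary 8** (first proved in [1])**.** *In time $2^{O(k\log k)}n^{O(1)}$, one can find a symmetric multicut of size at most $2k$ or conclude that none has size at most $k$.*

*Proof.* By iterative compression, we may assume that a symmetric multicut $Y$ with $|Y|\le2k+1$ is given. Suppose $X$ is one with $|X|\le k$. Guess a colouring of $Y$ in which two vertices of $Y\setminus X$ have the same colour exactly when they lie in the same strong component of $D-X$. Then $X$ is a solution for the coloured terminal set $Y$. So Theorem 2 finds such a solution $X_0$ with $|X_0|\le k$. Output $X_0$ and put $H=D-X_0$.

Repeat the following while some strong component $F$ of $H$ contains a listed pair $s,t$. If $s$ or $t$ is in $X$, guess it, output it, and delete it from $H$.

Otherwise, note that all vertices of $Y$ in $F-X$ have the same colour, so they lie in one strong component of $D-X$. Since $s$ and $t$ are not strongly connected in $D-X$, some $v\in\{s,t\}$ has no path to $Y$, or no path from $Y$, in $F-X$. Guess $v$ and the direction, and work in the reverse of $F$ in the second case. Then $\mathrm{Find}(v,Y\cap V(F))$, run in $F$, returns a cover $A$ of the set $R$ reachable from $v$ in $F-X$. Output $N_F(A)$ and delete $A\cup N_F(A)$ from $H$.

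A closed walk of $H$ that contains a listed pair and meets $A$ lies in $F$ and meets $Y$. It therefore meets $N_F(A)$. So the deletion is safe, and $N_F(A)\neq\emptyset$. The deleted set contains $N_F(R)\subseteq X$, and $|N_F(R)|\ge|N_F(A)|$. Hence the loop outputs at most $k$ vertices and guesses $O(k)$ bits. Try all guesses and check the outputs. ∎
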